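\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newcommand{\eps}{\varepsilon}

\title{A short proof that the number of Hamiltonian subsets\\ is exponential in the crux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cambie, Gao and Liu used sublinear expanders to prove that an $n$-vertex graph of large average degree $d$ has $\Omega\big(n2^{\beta t/\log^{16}t}\big)$ Hamiltonian subsets. Here $\beta>0$ is a constant and $t$ is the least order of a subgraph of average degree at least $d/5$. They asked whether the logarithmic factor is necessary. We give a self-contained one-page proof of the stronger bound $n2^{t/3}$, valid for all $d\ge16$. The exponent is optimal up to a constant factor. The proof uses only a depth-first search tree and linearity of expectation.
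\end{abstract}

\section{Introduction}

Graphs are finite and simple, and $\log$ is the natural logarithm. We write $|G|$, $e(G)$ and $d(G)$ for the order, the number of edges and the average degree of $G$. A \emph{Hamiltonian subset} of $G$ is the vertex set of a cycle of $G$, and $h(G)$ is the number of Hamiltonian subsets. For $0<\alpha<1$, the \emph{crux function} of Haslegrave, Hu, Kim, Liu, Luan and Wang~\cite{crux} is
\[
c_\alpha(G)=\min\{|F| : F\subseteq G,\ d(F)\ge \alpha\, d(G)\}.
\]
If $d=d(G)$ and $t=c_\alpha(G)$, then the definition gives $t\ge\alpha d+1$ and
\begin{equation}\label{eq:sparse}
e(G[S])\le \frac{\alpha d}{2}\,|S|\qquad\text{for every } S\subseteq V(G)\text{ with }|S|<t .
\end{equation}

\subsection*{Previous results}

Kim, Liu, Sharifzadeh and Staden~\cite{KLSS} proved that, for large integers $d$, every graph of average degree at least $d$ has $h(G)\ge h(K_{d+1})$. This confirmed a conjecture of Koml\'os for large $d$. Sharp bounds are also known for dense regular graphs~\cite{DKM,LNWY}. For general graphs, the bound in terms of order and crux is the following theorem of Cambie, Gao and Liu.

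\begin{theoremA}[{\cite[Theorem 1.1]{CGL}}]
There are constants $B$ and $d_0$ such that the following holds. If $G$ is an $n$-vertex graph with average degree $d\ge d_0$, $t=c_{1/5}(G)$ and $\beta=(6000\log 3)^{-16}$, then
\[
h(G)\ge \frac1B\, n\,2^{\beta t/\log^{16}t}.
\]
\end{theoremA}

They remark that $1/5$ can be replaced by any constant below $1/2$. They also ask whether the polylogarithmic factor is necessary, and show that it is not for sufficiently good spectral expanders.

To my knowledge, Theorem~A is the best previous bound of this kind, and the proof in~\cite{CGL} is its only previous proof. That proof passes to a Koml\'os--Szemer\'edi sublinear expander, finds many disjoint cycles of controlled length, links them into a chain, and closes the chain into a ``wheel''. The factor $n$ then comes from three counting strategies applied to a minimal counterexample.

\subsection*{What is new}

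We prove a stronger theorem without any of these steps, and without quoting any external result.

\begin{theorem}\label{thm:main}
Let $G$ be an $n$-vertex graph with average degree $d>5$, and let $t=c_{1/5}(G)$. Then
\[
h(G)\ge \frac15\, e(G)\,2^{\lfloor t/3\rfloor}.
\]
In particular, $h(G)\ge n\,2^{t/3}$ if $d\ge16$.
\end{theorem}

Since $t\ge3$, we have $\beta/\log^{16}t<1/3$. So Theorem~\ref{thm:main} implies Theorem~A with $B=1$ and $d_0=16$. It also answers the question in~\cite{CGL}: the polylogarithmic factor is not necessary. The whole proof is in Section~\ref{sec:proof}. In Section~\ref{sec:more} we change the parameters to cover every $\alpha<1$, and check that the exponent has the right order.

\subsection*{The idea and its sources}

In a depth-first search tree, each non-tree edge closes a cycle, and these cycles have different vertex sets. By \eqref{eq:sparse}, few of them are short. This gives a linear lower bound on the number of large Hamiltonian subsets, valid in every subgraph of $G$. We apply it to a random half of the vertices. A given large set is exponentially unlikely to lie in this half, so $G$ must have exponentially many large Hamiltonian subsets.

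The choice of the set $W$ in Lemma~\ref{lem:linear} is taken from Krivelevich~\cite{Kri}, who used it to find one long cycle in a locally expanding or locally sparse graph. Ma and Zhao~\cite{MZ} cut up a depth-first search tree in a similar way in their work on vertex-transitive graphs. The existence of one cycle of length linear in the crux was proved in~\cite{crux}. Amplifying a linear bound by sampling vertices follows the probabilistic proof of the crossing lemma, due to Chazelle, Sharir and Welzl (see~\cite{AZ}). A related double count appears in \cite[Section~5]{CGL}, for pseudorandom graphs in which every set of $n/2$ vertices contains a long cycle.

\section{The proof}\label{sec:proof}

For every vertex $r$ of a connected graph $H$, there is a spanning tree rooted at $r$ such that every edge of $H$ joins a vertex to one of its ancestors. This is a \emph{depth-first search tree}. (By induction, take such a tree in each component of $H-r$, rooted at a neighbour of $r$, and join these roots to $r$.)

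Let $h_k(H)$ be the number of Hamiltonian subsets of $H$ with at least $k+2$ vertices.

\begin{lemma}\label{lem:linear}
Let $k,m\ge1$ be integers and let $a\ge0$. Suppose that $H$ is a graph with $e(H[S])\le a|S|$ for every set $S$ of fewer than $2m+k$ vertices. Then
\[
h_k(H)\ge e(H)-\Big(1+\frac km\Big)a\,|H| .
\]
\end{lemma}

\begin{proof}
We use induction on $|H|$. If $|H|\le m$, then $e(H)\le a|H|$ and the right-hand side is at most $0$. Both sides are additive over components. So we may assume that $H$ is connected and $|H|>m$.

Take a depth-first search tree of $H$. Let $v$ be a deepest vertex among those with at least $m$ proper descendants; the root is one of these. The subtree rooted at any child of $v$ has at most $m$ vertices. Collect these subtrees one at a time until the set $W$ of collected vertices has size at least $m$. Then
\[
m\le |W|<2m .
\]
Let $P$ be the vertex set of the tree path from $v$ to the root. Let $Q$ consist of the first $k$ vertices of this path, starting with $v$, or let $Q=P$ if $|P|<k$. All descendants and ancestors of vertices of $W$ lie in $W\cup P$. Hence every edge of $H$ that meets $W$ is of one of two types.

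\begin{enumerate}
\item[(i)] \emph{It lies inside $W\cup Q$.} Since $|W\cup Q|<2m+k$, the number of these edges is at most $a(|W|+k)\le(1+k/m)\,a|W|$.

\item[(ii)] \emph{It is an edge $wu$ with $w\in W$ and $u\in P\setminus Q$.} The tree path from $w$ up to $u$ contains $w$, $u$ and the $k$ vertices of $Q$. Together with $wu$, it forms a cycle with at least $k+2$ vertices. The vertex set of this cycle determines the edge, because $w$ is its deepest vertex and $u$ is its highest.
\end{enumerate}

So the edges of type (ii) give distinct Hamiltonian subsets of size at least $k+2$, and all these subsets meet $W$. Exactly $e(H)-e(H-W)$ edges meet $W$, and therefore
\[
h_k(H)-h_k(H-W)\ \ge\ e(H)-e(H-W)-\Big(1+\frac km\Big)a\,|W| .
\]
Adding the induction hypothesis for $H-W$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=\lfloor t/3\rfloor$. Since $t\ge d/5+1>2$, we have $k\ge1$. As $3k\le t$, inequality \eqref{eq:sparse} shows that Lemma~\ref{lem:linear} applies to every induced subgraph of $G$, with $m=k$ and $a=d/10$. Thus
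\[
h_k(G[R])\ge e(G[R])-\frac d5\,|R|\qquad\text{for every }R\subseteq V(G).
\]
Choose $R$ uniformly at random among all subsets of $V(G)$. A fixed set of at least $k+2$ vertices lies in $R$ with probability at most $2^{-(k+2)}$. Taking expectations and using $dn=2e(G)$, we get
\[
\frac{h(G)}{2^{k+2}}\ \ge\ \mathbb E\,h_k(G[R])\ \ge\ \frac{e(G)}4-\frac d5\cdot\frac n2\ =\ \frac{e(G)}{20}.
\]
This is the first claim. If $d\ge16$, then $e(G)/5\ge 8n/5>2^{2/3}n$. Since $k\ge(t-2)/3$, the second claim follows.
\end{proof}

\section{Other values of $\alpha$, and sharpness}\label{sec:more}

This section is not needed for Theorem~A. A biased random set handles every $\alpha<1$.

\begin{theorem}\label{thm:general}
Let $0<\alpha<1$ and $\eps=1-\alpha$. Let $G$ be a graph with average degree $d\ge 12/(\alpha\eps)$, and let $t=c_\alpha(G)$. Then
\[
h(G)\ge\frac{\eps}{3}\,e(G)\exp\!\big(\eps^2t/36\big).
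\]
\end{theorem}

\begin{proof}
Put $m=\lfloor t/3\rfloor$, $k=\lfloor \eps m/3\rfloor$ and $p=1-\eps/3$. Since $t>\alpha d\ge12/\eps$, we have $m\ge t/4$ and $1\le k\le m$. In particular $2m+k\le t$. By \eqref{eq:sparse}, Lemma~\ref{lem:linear} applies to every induced subgraph of $G$ with $a=\alpha d/2$. Note that
\[
(1+k/m)\,\alpha\le(1+\eps/3)(1-\eps)\le p-\eps/3 .
\]
Let $R$ contain each vertex independently with probability $p$. As before,
\[
p^{k+2}\,h(G)\ \ge\ \mathbb E\,h_k(G[R])\ \ge\ p^2e(G)-\Big(p-\frac\eps3\Big)\frac d2\cdot p|G|\ =\ \frac\eps3\,p\,e(G).
\]
Finally, $k+1\ge\eps m/3\ge\eps t/12$, so $p^{-(k+1)}\ge\exp(\eps(k+1)/3)\ge\exp(\eps^2t/36)$.
\end{proof}

For $\alpha<1/2$ and $d\ge24/\alpha$, this gives $h(G)\ge |G|\exp(t/144)$, which covers the whole range of $\alpha$ mentioned in~\cite{CGL}. By averaging, some vertex then lies in at least $\exp(t/144)$ Hamiltonian subsets. This strengthens \cite[Theorem~1.2]{CGL}, which gives a vertex in $2^{\beta t/\log^{16}t}$ of them.

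For each fixed $\alpha$, the exponent is optimal up to a constant factor. Indeed, if $G$ is an $n$-vertex disjoint union of copies of $K_{d+1}$ and $t=c_\alpha(G)$, then
\[
h(G)\le \frac n{d+1}\,2^{d+1}\le n\,2^{d}\le n\,2^{t/\alpha}.
\]

We end by improving the bound $n2^{d^{2-o(1)}}$ for $C_4$-free graphs from~\cite{CGL}.

\begin{corollary}
Every $n$-vertex $C_4$-free graph $G$ with average degree $d\ge16$ satisfies $h(G)\ge n\,2^{d(d-5)/75}$.
\end{corollary}

\begin{proof}
Let $F\subseteq G$ have $t=c_{1/5}(G)$ vertices and average degree $x\ge d/5$. Any two vertices of $F$ have at most one common neighbour, so convexity gives
\[
t\binom x2\le\sum_{v\in V(F)}\binom{\deg_F(v)}2\le\binom t2 .
\]
Hence $t>x(x-1)\ge d(d-5)/25$. Now apply Theorem~\ref{thm:main}.
\end{proof}

This exponent also has the right order. When $d-1$ is a prime power, the incidence graph of a projective plane of order $d-1$ is $d$-regular and $C_4$-free, and has fewer than $2d^2$ vertices. An $n$-vertex disjoint union of copies of it has at most $n2^{2d^2}$ Hamiltonian subsets.

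\begin{thebibliography}{9}

\bibitem{AZ}
M.~Aigner and G.~M.~Ziegler,
\emph{Proofs from THE BOOK}, Springer, chapter ``Probability makes counting (sometimes) easy''.

\bibitem{CGL}
S.~Cambie, J.~Gao and H.~Liu,
Many Hamiltonian subsets in large graphs with given density,
\emph{Combin. Probab. Comput.}, published online October 2023; arXiv:2301.07467. Numbering follows the arXiv version.

\bibitem{DKM}
N.~Dragani\'c, P.~Keevash and A.~M\"uyesser,
Cyclic subsets in regular Dirac graphs,
\emph{Int. Math. Res. Not.} 2025, no.~14, rnaf215.

\bibitem{crux}
J.~Haslegrave, J.~Hu, J.~Kim, H.~Liu, B.~Luan and G.~Wang,
Crux and long cycles in graphs,
\emph{SIAM J. Discrete Math.} 36 (2022), 2942--2958.

\bibitem{KLSS}
J.~Kim, H.~Liu, M.~Sharifzadeh and K.~Staden,
Proof of Koml\'os's conjecture on Hamiltonian subsets,
\emph{Proc. Lond. Math. Soc.} (3) 115 (2017), 974--1013.

\bibitem{Kri}
M.~Krivelevich,
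Long cycles in locally expanding graphs, with applications,
\emph{Combinatorica} 39 (2019), 135--151.

\bibitem{LNWY}
H.~Liu, M.~Niu, L.~Wang and Z.~Yan,
Tight staircase bounds for cyclic subsets below Dirac's threshold,
arXiv:2607.06551 (2026).

\bibitem{MZ}
J.~Ma and Z.~Zhao,
Linear circumference in vertex-transitive graphs,
arXiv:2610.02053 (2026).

\end{thebibliography}

\end{document}
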